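# A short proof of the Littlewood-type theorem for Bergman spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Guo and Wang determined when randomization maps one Bergman space of Dirichlet series almost surely into another. We give a short, self-contained proof for all exponents and weights. It includes their descriptions of the symbol spaces and of the inclusions between mixed norm spaces. The only probabilistic input is the scalar Khintchine inequality, and every test function is a Dirichlet polynomial.

## 1. Introduction

### The spaces

For a formal Dirichlet series $f=\sum a_nn^{-s}$ and $\sigma\ge0$, put $f_\sigma=\sum a_nn^{-\sigma}n^{-s}$. Let $\mathfrak p_1<\mathfrak p_2<\cdots$ be the primes, and write $n=\prod_j\mathfrak p_j^{\nu_j(n)}$.

Call $f$ *summable* if $\sum|a_n|<\infty$. Its Bohr lift $\mathcal Bf(z)=\sum a_nz^{\nu(n)}$ is then continuous on $\mathbb T^\infty$. We write $\|f\|_p$ for the $L^p$ quasi-norm of $\mathcal Bf$ with respect to Haar probability measure. For every formal series we set $\|f\|_2=(\sum|a_n|^2)^{1/2}\in[0,\infty]$.

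Throughout, $\mu$ is a probability measure on $[0,\infty)$ with $\mu([0,\sigma])>0$ for all $\sigma>0$. For $0<p,q<\infty$, let $\mathcal H^{p,q}(\mu)$ be the completion of the Dirichlet polynomials under

$$
\|P\|_{p,q}=\Big(\int\|P_\sigma\|_p^q\,d\mu(\sigma)\Big)^{1/q}.
$$

With $r=\min(1,p,q)$, the functional $\|\cdot\|_{p,q}^r$ is subadditive. Since $\|P\|_{p,q}\le\sum|a_n|$, a summable series defines an element of the completion, whose quasi-norm is given by the same formula. Section 2 shows that the whole completion is a space of Dirichlet series.

The choice $\mu=\delta_0$ gives the Hardy space $\mathcal H^p$. For $\alpha>-1$, the choice

$$
d\mu_\alpha(\sigma)=\frac{2^{\alpha+1}}{\Gamma(\alpha+1)}\sigma^\alpha e^{-2\sigma}\,d\sigma
$$

gives the mixed norm space $\mathcal H^{p,q}_\alpha$ of [CGW]. The Bergman space of [BL] is $\mathcal A^p_\alpha=\mathcal H^{p,p}_\alpha$.

### The theorems

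Let $(X_n)$ be a standard random sequence, that is, an i.i.d. Bernoulli, Steinhaus or $N(0,1)$ sequence. Put $\mathcal Rf=\sum a_nX_nn^{-s}$.

**Theorem 1** ([CGW, Theorem 1.3]). *Let $0<p,q<\infty$ and $\alpha,\beta>-1$. Then $\mathcal Rf\in\mathcal A^q_\beta$ almost surely for each $f\in\mathcal A^p_\alpha$ if and only if*

1. *$p\ge2$ and $\frac{\alpha+1}p<\frac{\beta+1}q$, or*
2. *$q\ge p\ge2$ and $\frac{\alpha+1}p=\frac{\beta+1}q$.*

As in [CGW], this follows from a probabilistic statement and a deterministic one.

**Theorem 2.** *Let $0<p,q<\infty$ and let $f$ be a formal Dirichlet series. Then $\mathcal Rf\in\mathcal H^{p,q}(\mu)$ almost surely if and only if $f\in\mathcal H^{2,q}(\mu)$.*

For $\mu=\delta_0$ and $\mu=\mu_\alpha$, this is [CGW, Theorem 1.5 and Corollary 3.3].

**Theorem 3** ([CGW, Theorem 1.6]). *Let $0<p,q,u,v<\infty$ and $\alpha,\beta>-1$. Put $\kappa=\frac{\alpha+1}q$ and $\lambda=\frac{\beta+1}v$. Then $\mathcal H^{p,q}_\alpha\subset\mathcal H^{u,v}_\beta$ if and only if*

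$$
u\le p,\qquad \kappa\le\lambda,\qquad\text{and}\qquad q\le v\ \text{ in case }\ \kappa=\lambda.
$$

*Proof of Theorem 1.* By Theorem 2, the property in question is the inclusion $\mathcal H^{p,p}_\alpha\subset\mathcal H^{2,q}_\beta$. Apply Theorem 3. ∎

### Previous work

The disc analogue of Theorem 1 is due to Cheng, Fang and Liu [CFL]. Inclusions between mixed norm spaces on the disc are described by Arévalo [A]. For Hardy spaces of Dirichlet series with $p\ge1$, Theorem 2 goes back to Carando, Defant and Sevilla-Peris [CDS] in the case of random signs. Ni [N] also proved that Hardy space result for standard sequences.

The proofs in [CGW] and [N] follow the scheme of [CFL]. They use the Marcinkiewicz–Zygmund–Kahane theorem, then a Fernique-type theorem, then the Khintchine–Kahane inequality. The recent extension [FGHZ] to non-radial weights on the disc also relies on this scheme.

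Chen, He and Wang [CHW] determine all non-constant i.i.d. sequences for which Theorem 2 holds with $\mu=\delta_0$ or $\mu_\alpha$. They use the standard case from [CGW] as an input. I know of no proof of Theorem 1 or Theorem 3 other than the one in [CGW].

### What is new

The contribution is the proof, which makes the following replacements.

| Step | In [CGW] | Here |
|---|---|---|
| The completions | Point evaluations and an integral membership criterion, built on $\mathcal H^p$ theory | One smoothing operator |
| Theorem 2 | Three theorems on random series in quasi-Banach spaces | Scalar Khintchine and Hölder inequalities |
| Sufficiency in Theorem 3 | A growth lemma and two integral estimates | Cauchy condensation |
| Necessity of $u\le p$ | Singular Euler products and Forelli–Rudin estimates | The polynomials $\prod_{j\le k}(1+\mathfrak p_j^{-s})$ |
| Necessity of the other conditions | Paley's lacunary theorem and a theorem of Mateljević and Pavlović | Adding monomials one at a time |

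Beyond basic integration theory, the proofs of Theorems 1–3 use three textbook facts.

- **Poisson's inequality.** If $F$ is a polynomial in one variable and $p>0$, then $|F|^p$ is subharmonic. It is therefore bounded in the disc by the Poisson integral of its boundary values.
- **The closed graph theorem** for F-spaces [R, Theorem 2.15]. In particular, a linear map between quasi-Banach spaces with closed graph is bounded.
- **Khintchine's inequality.** A standard sequence is orthonormal in $L^2$, and for each $m\ge2$ there is $K_m\ge1$ such that all finite sums satisfy

$$
\Big(\mathbb E\Big|\sum c_nX_n\Big|^m\Big)^{1/m}\le K_m\|c\|_{\ell^2}. \tag{1}
$$

Only orthonormality and (1) are used. So the proof also gives Theorem 2 for general $\mu$, and without independence or symmetry.

The individual devices are classical. Smoothing by Bohr's *Abschnitte* and dilations is standard on $\mathbb T^\infty$; compare [BBSS] and [N]. Restricting a random series to an event of large probability is the method of Paley and Zygmund; see [K]. Section 4 uses the tensor power trick, Erdős's counting argument for primes, and a gliding hump.

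## 2. Smoothing

Let $\chi$ be completely multiplicative with $0\le\chi(\mathfrak p_j)<1$ for all $j$. Write

$$
P^\chi=\sum\chi(n)a_nn^{-s},\qquad Z=\sum_n\chi(n)=\prod_j(1-\chi(\mathfrak p_j))^{-1}\in[1,\infty].
$$

**Lemma 4.** *Every Dirichlet polynomial $P=\sum a_nn^{-s}$ satisfies $\|P^\chi\|_p\le\|P\|_p$. If $Z<\infty$, then also $\chi(n)|a_n|\le Z^{2/p}\|P\|_p$ for all $n$.*

*Proof.* Suppose $\mathcal BP$ depends only on $z_1,\dots,z_N$. Poisson's inequality in each variable gives

$$
|\mathcal BP^\chi|^p\le \Pi*|\mathcal BP|^p\quad\text{on }\mathbb T^N,
$$

where $\Pi$ is the product of the Poisson kernels with radii $\rho_j=\chi(\mathfrak p_j)$. Since $\int\Pi=1$, the first claim follows by integration. Since $\Pi\le\prod_{j\le N}\frac{1+\rho_j}{1-\rho_j}\le Z^2$, we have $\sup|\mathcal BP^\chi|\le Z^{2/p}\|P\|_p$. This supremum bounds every Fourier coefficient of $\mathcal BP^\chi$. ∎

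Taking $\chi(n)=n^{-\varepsilon}$ shows that $\sigma\mapsto\|P_\sigma\|_p$ is nonincreasing. Hence

$$
\mu([0,\sigma])^{1/q}\,\|P_\sigma\|_p\le\|P\|_{p,q}\le\|P\|_p. \tag{2}
$$

Let $\mathbb N_d$ be the set of positive integers with no prime factor larger than $\mathfrak p_d$. Define

$$
T_df=\sum_{n\in\mathbb N_d}n^{-3/d}a_nn^{-s}.
$$

For each $n$, the multiplier of $a_n$ increases to $1$ as $d\to\infty$.

**Lemma 5.** *The coefficient functionals extend continuously to $\mathcal H^{p,q}(\mu)$. For $f$ in this space, $T_df$ is summable, $\|T_df\|_{p,q}\le\|f\|_{p,q}$, and $T_df\to f$. In particular, $f$ is determined by its coefficients.*

*Proof.* Take $\chi(n)=n^{-1/d}\mathbf 1_{\mathbb N_d}(n)$, for which $Z<\infty$. Lemma 4 applied to $P_{1/d}$, followed by (2), gives $\chi(n)^2|a_n|\le C_d\|P\|_{p,q}$. Every $n$ lies in some $\mathbb N_d$, so the coefficient functionals extend. Moreover,

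$$
\sum_n\chi(n)^3|a_n|\le C_dZ\,\|P\|_{p,q}.
$$

Thus $T_d$ extends, with the same formula, to a continuous map from $\mathcal H^{p,q}(\mu)$ into the summable series with the $\ell^1$ norm. It is therefore also continuous into $\mathcal H^{p,q}(\mu)$.

On polynomials, $T_d$ is a contraction by Lemma 4 with $\chi^3$, and clearly $T_dP\to P$. By density, $T_d$ is a contraction on the whole space and $T_df\to f$ for every $f$. ∎

This agrees with the usual identification of elements with analytic functions. Indeed, Lemma 4 with $\chi(n)=n^{-2}$, applied to $P_1$, gives $|a_n|\le Cn^3\|f\|_{p,q}$. So the series converge for $\operatorname{Re}s>4$, and norm convergence implies pointwise convergence there.

## 3. Proof of Theorem 2

Put $r=\min(1,p,q)$, $m=\max(4,p,q)$ and $K=K_m$.

### Sufficiency

Let $P$ be a Dirichlet polynomial. Hölder's inequality, together with (1) at each point of $\mathbb T^\infty$, gives

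$$
\mathbb E\|\mathcal RP_\sigma\|_p^q\le\big(\mathbb E\|\mathcal RP_\sigma\|_m^m\big)^{q/m}\le K^q\|P_\sigma\|_2^q.
$$

Integrating in $\sigma$, we get $\mathbb E\|\mathcal RP\|_{p,q}^q\le K^q\|P\|_{2,q}^q$.

Given $f\in\mathcal H^{2,q}(\mu)$, choose polynomials $P^{(k)}\to f$ with $\|P^{(k+1)}-P^{(k)}\|_{2,q}\le2^{-k}$. Since $r\le q$,

$$
\mathbb E\sum_k\|\mathcal RP^{(k+1)}-\mathcal RP^{(k)}\|_{p,q}^r\le K^r\sum_k2^{-kr}<\infty.
$$

So $\mathcal RP^{(k)}$ converges almost surely in $\mathcal H^{p,q}(\mu)$. The limit has coefficients $a_nX_n$, so it is $\mathcal Rf$.

### Necessity

We do not need to prove that $\|\mathcal Rf\|_{p,q}$ has finite moments. It is enough to work on an event where it is bounded, because the following scalar lower bound survives that restriction. Put $\delta=1/(4K^4)$.

**Lemma 6.** *If $S=\sum c_nX_n$ converges almost surely and $\mathbb P(E)\ge1-\delta$, then $c\in\ell^2$ and*

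$$
\mathbb E\big(\mathbf 1_E|S|^r\big)\ge\delta\,2^{-r}\|c\|_{\ell^2}^r.
$$

*Proof.* Let $S_N$ be the $N$th partial sum. Put $t_N=(\sum_{n\le N}|c_n|^2)^{1/2}$ and $A_N=\{|S_N|\ge t_N/2\}$. Orthonormality, Cauchy–Schwarz and (1) give

$$
\tfrac34t_N^2\le\mathbb E\big(\mathbf 1_{A_N}|S_N|^2\big)\le\mathbb P(A_N)^{1/2}K^2t_N^2.
$$

Hence $\mathbb P(A_N)\ge2\delta$, which is also true when $t_N=0$. So with probability at least $2\delta$, infinitely many $A_N$ occur. On that event $|S|\ge\|c\|_{\ell^2}/2$ almost surely, and in particular $c\in\ell^2$. Its intersection with $E$ has probability at least $\delta$. ∎

Suppose that $\mathcal Rf\in\mathcal H^{p,q}(\mu)$ almost surely. By Lemma 5, almost surely all the series $\mathcal RT_df=T_d\mathcal Rf$ are summable and have uniformly bounded quasi-norms. These quasi-norms are measurable, being limits of those of the partial sums. Choose $M<\infty$ such that

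$$
E=\Big\{\sup_d\|\mathcal RT_df\|_{p,q}\le M\Big\}
$$

has probability at least $1-\delta$.

Fix $d$ and $\sigma$, and put $g=(T_df)_\sigma$. For each $z\in\mathbb T^\infty$, the value $\mathcal B\mathcal Rg(z)$ is an almost surely convergent series $\sum c_nX_n$ with $\|c\|_{\ell^2}=\|g\|_2$. Apply Lemma 6, integrate in $z$, and use $r\le p$ and $r\le q$:

$$
\delta\,2^{-r}\|g\|_2^r\le\mathbb E\big(\mathbf 1_E\|\mathcal Rg\|_r^r\big)\le\Big(\mathbb E\big(\mathbf 1_E\|\mathcal Rg\|_p^q\big)\Big)^{r/q}.
$$

Raise this to the power $q/r$ and integrate in $\sigma$. With $C=2^q\delta^{-q/r}$, we obtain

$$
\int\|(T_df)_\sigma\|_2^q\,d\mu(\sigma)\le C\,\mathbb E\big(\mathbf 1_E\|\mathcal RT_df\|_{p,q}^q\big)\le CM^q.
$$

Monotone convergence in $d$ gives $\int\|f_\sigma\|_2^q\,d\mu<\infty$. By dominated convergence,

$$
\int\Big(\sum_{n>N}|a_n|^2n^{-2\sigma}\Big)^{q/2}d\mu(\sigma)\longrightarrow0\qquad(N\to\infty).
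$$

So the partial sums of $f$ are Cauchy in $\mathcal H^{2,q}(\mu)$, and $f$ belongs to this space. ∎

## 4. Proof of Theorem 3

Write $U=\mathcal H^{p,q}_\alpha$ and $V=\mathcal H^{u,v}_\beta$. Implied constants depend only on the six parameters.

### Sufficiency

Let $I_0=(1,\infty)$ and $I_j=(2^{-j},2^{1-j}]$ for $j\ge1$. Then $\mu_\alpha(I_j)\asymp2^{-j\kappa q}$. For a polynomial $P$, the function $\|P_\sigma\|_p$ is at most $\|P_{2^{-j}}\|_p$ on $I_j$ and at least $\|P_{2^{-j}}\|_p$ on $I_{j+1}$. Therefore

$$
\|P\|_U\asymp\|x\|_{\ell^q},\qquad x_j=2^{-j\kappa}\|P_{2^{-j}}\|_p\quad(j\ge0).
$$

The same formula for $V$, together with $u\le p$, gives

$$
\|P\|_V\lesssim\big\|\big(2^{-j(\lambda-\kappa)}x_j\big)_{j\ge0}\big\|_{\ell^v}.
$$

If $\kappa<\lambda$, the right side is $\lesssim\|x\|_{\ell^\infty}\le\|x\|_{\ell^q}$. If $\kappa=\lambda$ and $q\le v$, it equals $\|x\|_{\ell^v}\le\|x\|_{\ell^q}$. In both cases

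$$
\|P\|_V\lesssim\|P\|_U\quad\text{for all Dirichlet polynomials }P. \tag{3}
$$

A sequence of polynomials converging in $U$ thus converges in $V$, and the two limits have the same coefficients. Hence $U\subset V$.

### Necessity

Suppose $U\subset V$. The inclusion has closed graph by Lemma 5, so (3) holds. We derive the three conditions in turn.

**Step 1: $u\le p$.** Every positive integer up to $\mathfrak p_k$ is a square times a product of distinct primes among the first $k$. Hence $\mathfrak p_k\le2^k\sqrt{\mathfrak p_k}$, that is, $\mathfrak p_k\le4^k$. Take

$$
Q=\prod_{j\le k}(1+\mathfrak p_j^{-s}),\qquad\sigma=k^{-2}.
$$

Then $\mathfrak p_j^{-\sigma}\ge4^{-1/k}$ for $j\le k$, and $\mu_\beta([0,\sigma])^{1/v}\asymp k^{-2\lambda}$.

The function $\phi_u(t)=\|1+tz\|_{L^u(\mathbb T)}$ is continuous on $[0,1]$, and nondecreasing by Lemma 4. The factors of $\mathcal BQ$ depend on different variables. So (2) and (3) give

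$$
\phi_u(4^{-1/k})^k\le\|Q_\sigma\|_u\lesssim k^{2\lambda}\|Q\|_V\lesssim k^{2\lambda}\|Q\|_p=k^{2\lambda}\phi_p(1)^k.
$$

Taking $k$th roots and letting $k\to\infty$, we get $\|1+z\|_{L^u(\mathbb T)}\le\|1+z\|_{L^p(\mathbb T)}$. Since $|1+z|$ is not constant, its $L^t$ quasi-norm is strictly increasing in $t$. Hence $u\le p$.

**Step 2: $\kappa\le\lambda$.** The gamma integral gives

$$
\|n^{-s}\|_U=\big(1+\tfrac q2\log n\big)^{-\kappa},\qquad\|n^{-s}\|_V=\big(1+\tfrac v2\log n\big)^{-\lambda}.
$$

Insert these in (3) and let $n\to\infty$.

**Step 3: if $\kappa=\lambda$, then $q\le v$.** Put $e_n=(\log n)^\kappa n^{-s}$. By the formulas in Step 2,

$$
\|e_n\|_U^q\to c=(2/q)^{\alpha+1},\qquad\|e_n\|_V^v\to c'=(2/v)^{\beta+1}.
$$

We claim that for every fixed polynomial $P$, as $n\to\infty$,

$$
\|P+e_n\|_U^q\to\|P\|_U^q+c,\qquad\|P+e_n\|_V^v\to\|P\|_V^v+c'. \tag{4}
$$

The two statements have the same proof, so consider $U$. The lift of $(e_n)_\sigma$ has constant modulus $h_n(\sigma)=(\log n)^\kappa n^{-\sigma}$. Split the integral defining $\|P+e_n\|_U^q$ at $\tau_n=(\log n)^{-1/2}$.

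- For $\sigma>\tau_n$ we have $h_n(\sigma)\le(\log n)^\kappa e^{-\sqrt{\log n}}\to0$. By bounded convergence, this part of the integral tends to $\|P\|_U^q$. The same bound shows that $\int_0^{\tau_n}h_n^q\,d\mu_\alpha\to c$.
- For $\sigma\le\tau_n$, the quantity $\|(P+e_n)_\sigma\|_p$ differs from $h_n(\sigma)$ by at most the sum of the moduli of the coefficients of $P$. Since $\mu_\alpha([0,\tau_n])\to0$, this bounded error tends to zero in $L^q(\mu_\alpha)$. So this part of the integral tends to $c$.

This proves (4).

Now start from $P=0$ and add $k$ terms $e_n$ one after another, choosing each $n$ large enough. By (4), we obtain a polynomial with

$$
\|P\|_U^q\le2ck,\qquad\|P\|_V^v\ge c'k/2.
$$

Then (3) gives $k^{1/v}\lesssim k^{1/q}$ for all $k$. Hence $q\le v$. ∎

## 5. The remaining Littlewood-type statements

The other random embedding theorems of [CGW] follow at once.

**Mixed norm spaces.** By Theorems 2 and 3, $\mathcal R$ maps $\mathcal H^{p,q}_\alpha$ almost surely into $\mathcal H^{u,v}_\beta$ exactly when $p\ge2$, $\kappa\le\lambda$, and $q\le v$ in case $\kappa=\lambda$.

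**Hardy spaces** ([CGW, Theorems 1.2 and 1.4]). Let $Y$ be $\mathcal H^u$ or $\mathcal H^{u,v}_\beta$. Then $\mathcal R$ maps $\mathcal H^p$ almost surely into $Y$ if and only if $p\ge2$.

Indeed, for $p\ge2$ we have $\mathcal H^p\subset\mathcal H^2\subset\mathcal H^{2,v}_\beta$, and Theorem 2 applies. Conversely, for either choice of $Y$, Theorem 2 gives $\mathcal H^p\subset\mathcal H^{2,v}_\beta$. The closed graph theorem yields $\|P\|_{\mathcal H^{2,v}_\beta}\lesssim\|P\|_p$. This is the only consequence of (3) used in Step 1, so $p\ge2$.

In the other direction, $\mathcal R$ never maps $\mathcal H^{p,q}_\alpha$ almost surely into $\mathcal H^u$. The monomials $e_n$ are bounded in $\mathcal H^{p,q}_\alpha$ and unbounded in $\mathcal H^2$, so $\mathcal H^{p,q}_\alpha\not\subset\mathcal H^2$.

**Failure is almost sure.** By Lemma 5, a formal series $g$ lies in $\mathcal H^{p,q}(\mu)$ exactly when the $T_dg$ are summable and form a Cauchy sequence. So the event $\{\mathcal Rf\in\mathcal H^{p,q}(\mu)\}$ is measurable, and it is unaffected by changing finitely many $X_n$. For a standard sequence, Kolmogorov's zero–one law and Theorem 2 show that it has probability zero whenever $f\notin\mathcal H^{2,q}(\mu)$.

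The auxiliary moment criteria of [CGW] are not needed here, and its application to superposition operators is not revisited.
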